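\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\T}{\mathrm{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{The Price of Learning Optimal Control for Uncertain Nonlinear Systems: Sharp Regret by Disturbance Rejection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much it costs to learn the optimal control of a continuous-time nonlinear plant in normal form with unknown drift and input gain. The plant has $n\ge2$ states, its nonlinearities are only known to lie in a sufficiently large $\beta$-H\"older ball with $\beta\ge1$, and only its output is measured. It is regulated repeatedly, from arbitrary initial states in a ball, against a disturbance that varies by at most $\delta$ within a run. Relative to the undiscounted infinite-horizon optimum of the true plant, the smallest worst-case regret of a deterministic controller after $K$ runs is, up to constant factors,
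$\sum_{k\le K}k^{-\beta/(n-1)}+\delta K$.
Under constant disturbances, the total price of learning is therefore finite if and only if $\beta>n-1$. The rate is attained by optimistic planning combined with an extended state observer. The state converges exponentially in every run, and no persistence of excitation, probing signal, nominal model or initial admissible policy is needed. For $\beta\ge2$ the lower bound also covers randomized controllers.
\end{abstract}

\section{Introduction}

Reinforcement learning (RL) aims to find the optimal controller of a plant by operating it. In control this asks for three things. The plant should be stable during learning, the cost should approach the optimum of the actual plant, and the excess cost accumulated on the way should be small. Exploration that is at once stable, safe and efficient is described as an open problem in \cite{Vernade}. The difficulties specific to continuous time are reviewed in \cite{Wallace}.

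For nonlinear continuous-time systems, most results come from adaptive dynamic programming. The online actor-critic method of \cite{Vam} needs persistence of excitation (PE). The data-driven policy iteration of \cite{JJ} needs excitation and an initial admissible policy, and value iteration removes the second requirement \cite{Bian}. In \cite{Kama}, PE is replaced by a rank condition on points where a model is evaluated. These works prove convergence, or ultimate boundedness, of the approximation errors. They do not identify the least cost that learning must incur.

Active disturbance rejection control treats uncertainty differently. An extended state observer (ESO) estimates it from the output, and the input cancels it \cite{Han,FK}. Ran, Li and Xie \cite{Ran} combined this idea with the method of \cite{Kama}, in order to obtain optimal behavior for uncertain plants by output feedback and without PE. Their work is the starting point of this paper. The policy they learn is optimal for a known nominal model, and the effort spent on cancelling the model error is not charged. Their rank condition cannot be verified in advance, their gain conditions involve unknown quantities, and the conclusion is ultimate boundedness, so the incurred cost need not be finite \cite[Remarks 4, 7 and 8]{Ran}. This leaves open whether the optimum of the \emph{true} plant can be learned in such a setting, and at what price.

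That price is called regret. For nonlinear differential equations, finite-horizon regret bounds that grow at least like $\sqrt K$ in the number $K$ of runs were obtained in \cite{Treven}, from measurements of the state and noisy measurements of its derivative; see also \cite{Zhao}. For deterministic discrete-time systems, polynomial rates governed by the joint dimension of state and action are known for finite horizons \cite{Yang} and for one-step costs \cite{Vinod}. The closest analogue of our rate occurs in the static problem of noise-free kernel bandits. There, polynomial, logarithmic and bounded regimes, with a threshold where the smoothness equals the dimension, were conjectured in \cite{Vakili}, and the upper bounds were proved up to logarithms in \cite{Iwazaki}. We know of no earlier matching bounds for the output-feedback regulation of nonparametric continuous-time plants.

This paper makes two contributions.
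\begin{enumerate}
\item An ESO-based learning controller is given for multi-input plants in normal form. The state converges exponentially from the first run on, and the regret against the true optimum is $O(\sum_{k\le K}k^{-\beta/(n-1)}+\delta K)$. No excitation or rank condition is assumed, and the value function need not be differentiable.
\item This rate is shown to be optimal, with no logarithmic gap, in every dimension $n\ge2$ and for every $\beta\ge1$, including the critical case $\beta=n-1$. The lower bound allows full state measurement and arbitrary deterministic probing. For $\beta\ge2$ it also allows random probing.
\end{enumerate}

Section II states the problem. Section III contains the design and both theorems. Section IV gives examples, and Section V lists what remains open.

\emph{Notations:} We write $|\cdot|$ for the Euclidean and operator norms, and $|a|_R^2=a^\T Ra$. We put $\|x\|_{H^1}^2=\int_0^\infty(|x|^2+|\dot x|^2)\dd t$, so that $\sup_t|x(t)|\le\|x\|_{H^1}$. The largest integer strictly below $\beta$ is $\underline\beta$. The positive constants $C$ and $c$ may change from line to line. Unless stated otherwise, they depend only on the data $q,m,\beta,M,Q,R,\mathcal X_0$ introduced below. Differential relations hold almost everywhere.

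\section{Problem Formulation}

Consider a plant with $m$ inputs, $m$ outputs and relative degree $q$:
\begin{equation}\label{plant}
\dot z=f_z(x,z,\omega),\qquad
\dot x=Ax+B\big[f(x)+G(x)\big(u+d(x,z,\omega)\big)\big],\qquad y=x_1 .
\end{equation}
Here $x=(x_1,\dots,x_q)\in\R^n$ with $x_i\in\R^m$ and $n=qm\ge2$. The matrices are defined by $Ax=(x_2,\dots,x_q,0)$ and $Bv=(0,\dots,0,v)$. The term $d$ carries the effect of the zero dynamics $z$ and of the external signal $\omega$. The numbers $\beta\ge1$, $M\ge1$ and $\delta\in[0,2M]$ are known.

\emph{Assumption A1:} The unknown pair $\theta^*=(f,G)$ belongs to the class $\M$ of pairs with the following properties on $\R^n$:
\begin{itemize}
\item $f(0)=0$, $|G|\le M$ and $G+G^\T\succeq(2/M)I$;
\item $f$ and $G$ are $M$-Lipschitz, their partial derivatives of orders $1,\dots,\underline\beta$ are bounded by $M$, and those of order $\underline\beta$ are $(\beta-\underline\beta)$-H\"older with constant $M$.
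\end{itemize}

\emph{Assumption A2:} The functions $f_z$, $d$ and $\omega$ are locally Lipschitz, and $z$ has no finite escape time while $x$ is bounded. Along every solution, the signal $d$ satisfies
\[
|d(t)|\le M,\qquad |\dot d(t)|\le M(1+|\dot x(t)|),\qquad |d(t)-d(t')|\le\delta .
\]

The plant is operated in runs $k=1,2,\dots$. Run $k$ starts at an unknown state $x^k(0)$ in a known closed ball $\mathcal X_0$ centered at the origin. The pair $\theta^*$ is the same in all runs, while $x^k(0)$, $z(0)$, $\omega$ and $d$ may change arbitrarily. With the net input $w=u+d$, the cost of run $k$ is
\begin{equation}\label{cost}
J_k=\int_0^\infty\big(|x|_Q^2+|w|_R^2\big)\dd t,\qquad Q\succ0,\ R\succ0 .
\end{equation}

\emph{Remark 1:} For $d=0$, \eqref{cost} is the usual cost of the applied input. The part $-d$ of the input is exempt because a persistent disturbance would otherwise make every cost infinite. All effort spent against the unknown $f$ and $G$ is charged. A load that is constant within each run, but differs between runs, corresponds to $\delta=0$. \hfill$\square$

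A \emph{path} is a locally absolutely continuous solution of $\dot x=Ax+Bv$ for some function $v$. For a model $\theta=(f,G)\in\M$, define
\[
w_\theta(x,v)=G(x)^{-1}\big(v-f(x)\big),\qquad
L_\theta(x,v)=|x|_Q^2+|w_\theta(x,v)|_R^2,\qquad
J_\theta[x]=\int_0^\infty L_\theta(x,v)\dd t .
\]
Let $V_\theta(\xi)$ be the infimum of $J_\theta$ over the paths starting at $\xi$. Then $V^*=V_{\theta^*}$ is the best cost available to a designer who knows the plant, the state and the disturbance. The excess cost of run $k$ and the regret are
\[
X_k=J_k-V^*(x^k(0))\ge0,\qquad \mathcal R_K=\sum_{k=1}^KX_k .
\]

A \emph{controller} is a causal rule that produces $u$ from the measurements of the present and earlier runs, and for which the closed loop has a unique solution. A \emph{randomized controller} is one drawn at random, independently of the plant. Our objective is to find the smallest achievable worst-case regret. The answer involves
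\begin{equation}\label{Phi}
\Phi(K)=\sum_{k=1}^Kk^{-\beta/(n-1)}\asymp
\begin{cases}
K^{1-\beta/(n-1)},&\beta<n-1,\\
\log(K+1),&\beta=n-1,\\
1,&\beta>n-1.
\end{cases}
\end{equation}

\emph{Remark 2:} Repetition is essential. By Theorem 2 with $K=1$, no controller can be made arbitrarily close to optimal in a single run, uniformly over $\M$. Although each run has an infinite horizon, later runs will use only the first $O(\log(k+1))$ time units of run $k$. \hfill$\square$

\section{ESO-based Learning with Optimal Regret}

\subsection{Control Design}

The controller plans with the most favorable model that the data have not refuted. The ESO then forces the true plant to follow the plan, and the input needed to do so reveals $w_{\theta^*}$ along the plan. Optimism over unrefuted models is a standard principle \cite{Wen,Yang,Treven}, and the model sets are those of set-membership identification \cite{Milanese}. The observer and its small-gain analysis follow \cite{FK,Ran}.

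Let $V^0(x)=x^\T Px$ be the optimal value for the linear plant $\theta^0=(0,I)$. Put $\kappa=-R^{-1}B^\T P$, so that $F=A+B\kappa$ is Hurwitz. For design constants $\varepsilon_0,T_0>0$, set
\[
\sigma_k=k^{-2},\quad \varepsilon_k=\varepsilon_0k^{-8},\quad t_k=\sqrt{\varepsilon_k},\quad T_k=T_0\log(k+1),\quad b=M^3,\quad l_i=\tbinom{q+1}{i}.
\]
In run $k$ let $\varepsilon(t)=\varepsilon_ke^{-\nu t}$, where $\nu=0$ if $\delta=0$ and $\nu=1$ otherwise. The ESO starts from zero and is given by
\begin{equation}\label{eso}
\begin{aligned}
\dot{\hat x}_i&=\hat x_{i+1}+l_i\varepsilon^{-i}(y-\hat x_1),\qquad 1\le i<q,\\
\dot{\hat x}_q&=\hat x_{q+1}+bu+l_q\varepsilon^{-q}(y-\hat x_1),\\
\dot{\hat x}_{q+1}&=\varepsilon^{-q-1}(y-\hat x_1).
\end{aligned}
\end{equation}
Write $\hat x=(\hat x_1,\dots,\hat x_q)$ and $\M_1=\M$. Run $k$ has four parts.
\begin{enumerate}
\item \emph{Observe.} Apply $u=0$ on $[0,t_k)$, and set $\xi_k=\hat x(t_k)$.
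\item \emph{Plan.} Choose $\theta_k\in\M_k$ with
\begin{equation}\label{plan}
V_{\theta_k}(\xi_k)\le\inf_{\theta\in\M_k}V_\theta(\xi_k)+\sigma_k .
\end{equation}
Let $r_k$ be an optimal path for $\theta_k$ with $r_k(0)=\xi_k$, and write $\dot r_k=Ar_k+Bv_k$.
\item \emph{Track.} For $t\ge t_k$, apply
\begin{equation}\label{control}
u=b^{-1}\big[v_k+\kappa(\hat x-r_k)-\hat x_{q+1}\big].
\end{equation}
\item \emph{Update.} Let $\M_{k+1}$ consist of those $\theta\in\M_k$ for which
\begin{equation}\label{update}
\big|w_\theta(r_k(t),v_k(t))-u(t)+u(T_k)\big|\le\delta+\sigma_k\quad\text{for all }t\in[\sigma_k,T_k].
\end{equation}
\end{enumerate}
At time $T_k$ the plant is almost at rest, so $-u(T_k)$ serves as an estimate of the load.

\subsection{Stability and Regret Analysis}

\emph{Theorem 1:} Let Assumptions A1 and A2 hold. There are $\varepsilon^*,T^*>0$, depending only on the known data, such that for $\varepsilon_0\le\varepsilon^*$ and $T_0\ge T^*$ the controller \eqref{eso}--\eqref{update} is well defined and has the following properties.
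\begin{itemize}
\item In every run, $|x(t)|\le Ce^{-ct}$ and $|u(t)|\le C$ for all $t\ge0$.
\item For every $K\ge1$ and every set $\K$ of $K$ runs,
\begin{equation}\label{upper}
\sum_{k\in\K}X_k\le C\big(\Phi(K)+\delta K\big).
\end{equation}
\end{itemize}
In particular, $\limsup_kX_k\le C\delta$. If $\delta=0$ and $\beta>n-1$, then $\sum_{k=1}^\infty X_k\le C$.

\emph{Proof:} The first two steps describe the plans and show that the plant follows them. The third limits how often a smooth model can be found wrong. The fourth combines these facts.

\medskip
\emph{Step 1): For $\theta\in\M$ and $\xi$ within distance $1$ of $\mathcal X_0$, an optimal path from $\xi$ exists. For every such path $(r,v)$, the function $v$ has a Lipschitz representative, and}
\begin{gather}
|r(t)|\le Ce^{-ct},\qquad |v(t)|\le C|r(t)|,\qquad |\dot v(t)|\le Ce^{-ct},\label{reg}\\
\int_{\{t:\,r(t)\in\I\}}|r(t)|\dd t\le C\operatorname{diam}\I\quad\text{\emph{for every cube} }\I.\label{occ}
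\end{gather}

Assumption A1 gives $|G^{-1}|\le M$ and $|f(x)|\le M|x|$. Hence $L_\theta(x,v)\asymp|x|^2+|v|^2$ and $J_\theta[x]\asymp\|x\|_{H^1}^2$. Using the path $e^{Ft}\xi$ for the upper bound, we obtain $c|\xi|^2\le V_\theta(\xi)\le C|\xi|^2$ on $\R^n$.

If $w=w_\theta(x,v)$ and $w'=w_\theta(x',v')$, then
$G(x')(w'-w)=v'-v-f(x')+f(x)-(G(x')-G(x))w$.
Therefore
\begin{equation}\label{wlip}
|w'-w|\le C|v'-v|+C(1+|w|)|x'-x| .
\end{equation}
By the triangle inequality in $L^2$, any two paths of finite cost satisfy
\begin{equation}\label{Jlip}
\Big|\sqrt{J_\theta[x']}-\sqrt{J_\theta[x]}\Big|\le C\Big(1+\sqrt{J_\theta[x]}\Big)\|x'-x\|_{H^1}.
\end{equation}
Taking $x'=x+e^{Ft}(\xi'-\xi)$ shows that $\sqrt{V_\theta}$ is Lipschitz on bounded sets, uniformly in $\theta$.

A minimizing sequence of paths has a subsequence that converges weakly in $H^1$ and locally uniformly. The corresponding net inputs converge weakly in $L^2$ on bounded intervals. By lower semicontinuity, the limit is optimal.

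Along an optimal path, put $U(t)=\sqrt{V_\theta(r(t))}$ and $L=L_\theta(r,v)$. The principle of optimality gives $(U^2)^{\displaystyle\cdot}=-L\le-cU^2$, which proves the decay of $r$. Since $|\dot U|\le C|\dot r|\le C\sqrt L$, we have $L\le CU\sqrt L$. Thus $|v|\le C\sqrt L\le C|r|$. Moreover, $U$ is nonincreasing and $-\dot U=L/(2U)\ge c|r|$ wherever $r\ne0$. If $r(t)$ and $r(t')$ lie in $\I$ and $t<t'$, it follows that
\[
c\int_t^{t'}|r|\le U(t)-U(t')\le C\operatorname{diam}\I .
\]
This proves \eqref{occ}.

It remains to bound $\dot v$. Let $\pi=\partial_vL_\theta(r,v)=2G(r)^{-\T}Rw_\theta(r,v)$, so that $|\pi|\le C|r|$. For $\phi\in C_c^\infty((t,t+1);\R^m)$, compare $r$ with the paths $r+s(\phi,\dot\phi,\dots,\phi^{(q-1)})$ and let $s\to0^\pm$. Optimality and \eqref{wlip} give
\[
\Big|\int\pi\cdot\phi^{(q)}\Big|\le Ce^{-ct}\sum_{i<q}\|\phi^{(i)}\|_{L^1}\le Ce^{-ct}\|\phi^{(q-1)}\|_{L^1}.
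\]
By the Hahn--Banach theorem, there is a function $\zeta$ with $|\zeta|\le Ce^{-ct}$ such that $\int\pi\cdot\phi^{(q)}=\int\zeta\cdot\phi^{(q-1)}$ for all such $\phi$. Hence $\pi+\int_t^{\,\cdot}\zeta$ is a polynomial of degree less than $q$ on $(t,t+1)$. This polynomial is bounded there by $Ce^{-ct}$, and therefore so is its derivative. Thus $\pi$ is $Ce^{-ct}$-Lipschitz on $(t,t+1)$. The same holds for $v=f(r)+\frac12G(r)R^{-1}G(r)^\T\pi$.

\medskip
\emph{Step 2): For small $\varepsilon_0$ and large $T_0$, the first assertion of the theorem holds, $\theta^*\in\M_k$ for all $k$, and in run $k$}
\begin{equation}\label{track}
|\xi_k-x^k(0)|+\|x-r_k\|_{H^1}\le C\sigma_k .
\end{equation}

We argue by induction, so we may assume $\theta^*\in\M_k$. Define the extended state $x_{q+1}=f(x)+G(x)w-bu$ and the errors $\eta_i=(x_i-\hat x_i)/\varepsilon^{q+1-i}$, $1\le i\le q+1$. For $t\neq t_k$,
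\begin{equation}\label{eta}
\dot\eta=\varepsilon^{-1}E\eta+\nu D_e\eta+B_e\dot x_{q+1}.
\end{equation}
Here $(E\eta)_i=\eta_{i+1}-l_i\eta_1$ with $\eta_{q+2}=0$, $(D_e\eta)_i=(q+1-i)\eta_i$, and $B_e$ injects into the last block.

The matrix $E$ is Hurwitz. The transfer function of $(E,B_e)$ with output $\eta_1$ is $(s+1)^{-q-1}I$, which has $H_\infty$ norm $1$. Also,
\[
|I-G/b|^2\le1-\frac{2}{Mb}+\frac{M^2}{b^2}=1-M^{-4}<1 .
\]
The strict bounded real lemma \cite{ZDG} therefore provides a fixed matrix $\Pi\succ0$ such that
\begin{equation}\label{brl}
2\eta^\T\Pi(E\eta+B_ea)\le-|\eta|^2\quad\text{whenever }|a|^2\le(1-M^{-4})|\eta_1|^2 .
\end{equation}

On $[0,t_k)$ we have $u=0$, so $x$, $\dot x$ and $\dot x_{q+1}$ are bounded by $C$. For small $\varepsilon_0$, \eqref{eta} and \eqref{brl} with $a=0$ give
\begin{equation}\label{fast}
\frac{\mathrm d}{\mathrm dt}\,\eta^\T\Pi\eta\le-\frac{|\eta|^2}{2\varepsilon}+C\varepsilon .
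\end{equation}
Since $|\eta(0)|\le C\varepsilon_k^{-q}$, we get $|\eta(t_k^-)|\le C\varepsilon_k^{-q}e^{-c/\sqrt{\varepsilon_k}}+C\varepsilon_k\le C\varepsilon_k$. Hence $|\xi_k-x^k(0)|\le Ct_k$, and Step 1 applies to the plan. On $[0,t_k]$ the tracking error $\tilde x=x-r_k$ satisfies $|\tilde x|\le Ct_k$ and $|\dot{\tilde x}|\le C$. Its $H^1$ norm on this interval is at most $C\varepsilon_k^{1/4}\le C\sigma_k$.

At $t_k$ the input, and with it $\eta_{q+1}$, jumps by at most $C$. For $t>t_k$, \eqref{control} gives
\begin{equation}\label{tilde}
\dot{\tilde x}=F\tilde x+B\big[\eta_{q+1}-\kappa(x-\hat x)\big],\qquad |x-\hat x|+|\dot x-\dot{\hat x}|\le C|\eta| .
\end{equation}
With dots denoting derivatives along the solution, we also have
\[
\dot x_{q+1}=\dot f+\dot Gw+G\dot d+(G-bI)\dot u,\qquad
b\dot u=\dot v_k+\kappa(\dot{\hat x}-\dot r_k)-\varepsilon^{-1}\eta_1 .
\]
Let $\mathcal V=\eta^\T\Pi\eta+\tilde x^\T P_F\tilde x$, where $P_FF+F^\T P_F=-I$. Then $\mathcal V(t_k^+)\le C_1$, with $C_1$ independent of $\varepsilon_0$. Recall that $w=w_{\theta^*}(x,\dot x_q)$, and that $\dot d=0$ when $\nu=0$. As long as $\mathcal V\le C_1+1$, \eqref{reg} and \eqref{tilde} yield
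\[
\dot x_{q+1}=\varepsilon^{-1}(I-G/b)\eta_1+\vartheta,\qquad |\vartheta|\le C\big(\nu+e^{-ct}+|\tilde x|+|\eta|\big).
\]
By \eqref{brl} and Young's inequality, for small $\varepsilon_0$,
\begin{equation}\label{lyap}
\dot{\mathcal V}+\frac{|\eta|^2}{2\varepsilon}+\frac{|\tilde x|^2}{2}\le C\varepsilon(\nu+e^{-ct})^2\le C\varepsilon_ke^{-ct}.
\end{equation}
Thus $\mathcal V\le C_1+C\varepsilon_k<C_1+1$, and \eqref{lyap} holds for all $t>t_k$. It follows that $\mathcal V\le Ce^{-ct}$. Together with \eqref{reg} and $u=w-d$, this proves the first assertion of the theorem.

Integrating \eqref{lyap} gives $\int_{t_k}^\infty|\eta|^2\le C\varepsilon_k$. By \eqref{tilde}, the $H^1$ norm of $\tilde x$ on $[t_k,\infty)$ is at most $C\sqrt{\varepsilon_k}$. This proves \eqref{track}.

Inequality \eqref{fast} now holds for $t>t_k$ as well, so $|\eta(t)|\le C\varepsilon_k$ for $t\ge2t_k$. Write $w_k^*=w_{\theta^*}(r_k,v_k)$. By \eqref{wlip} and \eqref{tilde}, $|w-w_k^*|\le C\sqrt{\varepsilon_k}$ for $t\ge2t_k$, and hence for $t\ge\sigma_k$. For $t\in[\sigma_k,T_k]$ we conclude that
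\[
|w_k^*(t)-u(t)+u(T_k)|\le|w_k^*(t)-w(t)|+|w(T_k)|+|d(t)-d(T_k)|\le C\sqrt{\varepsilon_k}+Ce^{-cT_k}+\delta .
\]
For small $\varepsilon_0$ and large $T_0$, the right side is at most $\delta+\sigma_k$ for every $k$. Hence $\theta^*\in\M_{k+1}$.

\medskip
\emph{Step 3): Let $\mathcal E_1\supseteq\mathcal E_2\supseteq\cdots$ be sets of maps $[0,1]^n\to\R^N$ with $\beta$-H\"older norm at most $C_0$. There is a constant $\Lambda=\Lambda(n,N,\beta,C_0)$, and for each dyadic cube $\I\subseteq[0,1]^n$ a set $\K(\I)$ of at most $\Lambda$ indices, with the following property. Suppose that $h=2^{-j_0}$ for an integer $j_0\ge0$, that $|a|\le C_0$, and that}
\begin{equation}\label{surprise}
\sup_{\phi\in\mathcal E_k}|a\cdot\phi(\xi)|>\Lambda h^\beta,\qquad
\sup_{\phi\in\mathcal E_{k+1}}|a\cdot\phi(\xi)|\le h^\beta .
\end{equation}
\emph{Then $k\in\K(\I)$ for some dyadic cube $\I\ni\xi$ of side at least $h$.}

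This statement plays the role of an eluder dimension bound \cite{Russo}. The usual determinant argument at a single scale loses a factor $\log(1/h)$. We avoid the loss by following sets of Taylor polynomials across scales, an idea from work on Whitney's extension problem \cite{Fefferman,Carruth}. In this step, constants depend only on $n,N,\beta,C_0$.

Let $\mathcal P$ be the space of $\R^N$-valued polynomials of degree at most $\underline\beta$, and let $D=\dim\mathcal P$. Determinants on $\mathcal P$ are taken in the monomial basis. Let $\mathcal B_k(\xi)\subset\mathcal P$ be the set of Taylor polynomials at $\xi$ of the members of $\mathcal E_k$. For real $j\ge0$, with $\mathbf e_i$ the unit vectors of $\R^N$, define
\begin{align*}
\mathcal U(\xi,j)&=\big\{2^{-j(\beta-|\alpha|)}(\,\cdot-\xi)^\alpha\mathbf e_i:\ |\alpha|\le\underline\beta,\ 1\le i\le N\big\},\\
H_k(\xi,j)&=\log_2\sup\big\{|\det(p_1,\dots,p_D)|:\ p_1,\dots,p_D\in\mathcal B_k(\xi)\cup\mathcal U(\xi,j)\big\}.
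\end{align*}
The set $\mathcal U(\xi,j)$ is a basis of $\mathcal P$, and $0\le H_k(\xi,0)\le C$. We need three further properties.

(a) If $|\xi-\xi'|\le\sqrt n\,2^{-j}$, then $|H_k(\xi,j)-H_k(\xi',j)|\le C_2$. Indeed, by Taylor's theorem and the binomial formula, each element of $\mathcal B_k(\xi')\cup\mathcal U(\xi',j)$ is a combination, with bounded coefficients, of at most $D+1$ elements of $\mathcal B_k(\xi)\cup\mathcal U(\xi,j)$. The claim follows from multilinearity and symmetry in $\xi,\xi'$.

(b) The function $H_k(\xi,\cdot)$ is the maximum of at most $2^D$ affine functions, one for each subset of $\mathcal U(\xi,j)$ that can appear in the determinant. Their slopes lie in a fixed finite subset of $[-\beta D,0]$.

(c) For $k\le k'$ and $j\le j'$,
\[
H_k(\xi,j)+H_{k'}(\xi,j')\le H_k(\xi,j')+H_{k'}(\xi,j)+D .
\]
Here we use Sylvester's identity \cite[Sec.~8.1]{Fulton}. Given two lists of $D$ vectors and $l$ marked vectors in the first, the product of the two determinants equals the sum of the $\binom Dl$ products obtained by interchanging the marked vectors, in order, with $l$ vectors of the second list. Take the first list from $\mathcal B_k(\xi)\cup\mathcal U(\xi,j)$ and mark its members from $\mathcal U(\xi,j)$. Take the second list from $\mathcal B_{k'}(\xi)\cup\mathcal U(\xi,j')$. We have $\mathcal B_{k'}(\xi)\subseteq\mathcal B_k(\xi)$, and each member of $\mathcal U(\xi,j')$ is a member of $\mathcal U(\xi,j)$ times a factor in $(0,1]$. After any interchange, the two determinants are therefore bounded by $2^{H_k(\xi,j')}$ and $2^{H_{k'}(\xi,j)}$, respectively. This proves (c).

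Let $\gamma>0$ be the least positive difference between two of the possible slopes in (b). Fix an integer $s$ with $\gamma s\ge4C_2+D+1$. For a dyadic cube $\I$ with center $\xi_\I$ and side $2^{-i}$, where $i\ge s$, set
\[
\Psi_k(\I)=H_k(\xi_\I,i-s)-H_k(\xi_\I,i),\qquad
\K(\I)=\{k:\Psi_{k+1}(\I)-\Psi_k(\I)\ge D+1\}.
\]
For larger cubes set $\K(\I)=\emptyset$. By (b), $0\le\Psi_k\le\beta Ds$. By (c), $\Psi_{k'}\ge\Psi_k-D$ for all $k'\ge k$. Thus $l$ indices in $\K(\I)$ raise $\Psi$ in total by at least $l(D+1)-(l-1)D\ge l$. Hence $\K(\I)$ has at most $\beta Ds$ elements.

Now assume \eqref{surprise}, and let $g=H_k(\xi,\cdot)-H_{k+1}(\xi,\cdot)$. Choose $p_1,\dots,p_D$ that attain the supremum defining $H_{k+1}(\xi,j_0)$ up to a factor $2$. They form a basis, and $|a\cdot p_i(\xi)|\le Ch^\beta$ for each $i$. Some $p\in\mathcal B_k(\xi)$ has $|a\cdot p(\xi)|>\Lambda h^\beta$, so one of its coefficients in this basis has modulus at least $c\Lambda$. Substituting $p$ for that basis vector gives $g(j_0)\ge\log_2\Lambda-C$. On the other hand, $g(0)\le C$.

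By (b), $g$ is continuous and piecewise affine, with at most $2^{D+1}$ pieces and slopes at most $\beta D$. If $\Lambda\ge\beta Ds$ is large enough, some piece in $[0,j_0]$ must have positive slope and length at least $s+1$. That slope is at least $\gamma$, and the piece contains two integers $i-s$ and $i$. Let $\I\ni\xi$ be a dyadic cube of side $2^{-i}\ge h$. By (a),
\[
\Psi_{k+1}(\I)-\Psi_k(\I)\ge g(i)-g(i-s)-4C_2\ge\gamma s-4C_2\ge D+1 .
\]
Thus $k\in\K(\I)$.

\medskip
\emph{Step 4): The bound \eqref{upper} holds.}

Let $e_k(t)=|w_{\theta_k}(r_k,v_k)-w_{\theta^*}(r_k,v_k)|$, and let $\mu_k$ be the measure $|r_k(t)|\dd t$ on $[\sigma_k,T_k]$. By \eqref{reg}, both inputs in $e_k$ are bounded by $C|r_k|$. Hence $e_k$ is at most a constant $\bar\lambda$, and $\mu_k$ has mass at most $C$. We use \eqref{Jlip} and \eqref{track}, and then \eqref{plan} with $\theta^*\in\M_k$, to obtain
\begin{align}
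X_k&\le J_{\theta^*}[r_k]-V^*(\xi_k)+C\sigma_k\notag\\
&\le J_{\theta^*}[r_k]-J_{\theta_k}[r_k]+C\sigma_k\le C\int e_k\dd\mu_k+C\sigma_k .\label{perrun}
\end{align}
In the last inequality, the times outside $[\sigma_k,T_k]$ contribute at most $C\sigma_k$ by \eqref{reg}.

All plans lie in a fixed cube, which we identify with $[0,1]^n$. For $\theta=(f,G)$, let $\phi_\theta$ be the map $(G^{-1}f,G^{-1})$ on this cube, minus the same map for $\theta^*$. These maps have uniformly bounded $\beta$-H\"older norm. Each component of $w_\theta(x,v)-w_{\theta^*}(x,v)$ has the form $a\cdot\phi_\theta(x)$, where $a$ does not depend on $\theta$ and $|a|\le1+|v|$. Apply Step 3 to $\mathcal E_k=\{\phi_\theta:\theta\in\M_k\}$, and enlarge $\Lambda$ so that $\Lambda\ge\bar\lambda$.

Given $\lambda\in(0,\bar\lambda]$, choose a dyadic $h\le1$ with $h^\beta\le\lambda/(\sqrt m\,\Lambda)<(2h)^\beta$. Put $\lambda_k=2^{\beta+1}\sqrt m\,\Lambda(\delta+\sigma_k)$. Suppose that $\lambda\ge\lambda_k$, $t\in[\sigma_k,T_k]$ and $e_k(t)>\lambda$. Then one component of $w_{\theta_k}-w_{\theta^*}$ exceeds $\Lambda h^\beta$ in modulus at $(r_k(t),v_k(t))$. By \eqref{update}, every $\theta\in\M_{k+1}$ satisfies $|w_\theta-w_{\theta^*}|\le2(\delta+\sigma_k)\le h^\beta$ at that point. Thus \eqref{surprise} holds at $\xi=r_k(t)$. Step 3 and \eqref{occ} now give
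\begin{equation}\label{weak}
\sum_{k:\,\lambda_k\le\lambda}\mu_k\{e_k>\lambda\}
\le\sum_{\operatorname{side}\I\ge h}\ \sum_{k\in\K(\I)}\mu_k\{r_k\in\I\}
\le C\sum_{i\ge0:\,2^{-i}\ge h}2^{in}2^{-i}\le C\lambda^{-(n-1)/\beta}.
\end{equation}
Write $\int e_k\dd\mu_k=\int_0^{\bar\lambda}\mu_k\{e_k>\lambda\}\dd\lambda$ and split this integral at $\lambda_k$. From \eqref{perrun} and \eqref{weak},
\[
\sum_{k\in\K}X_k\le C\sum_{k\in\K}(\delta+\sigma_k)+C\int_0^{\bar\lambda}\min\big\{K,\lambda^{-(n-1)/\beta}\big\}\dd\lambda\le C\big(\delta K+\Phi(K)\big).
\]
The remaining assertions follow because $\K$ is arbitrary, $\Phi(K)/K\to0$, and $\Phi$ is bounded for $\beta>n-1$. \hfill$\blacksquare$

\emph{Remark 3:} The number $n-1$ comes from \eqref{occ}. An optimal path cannot linger in a small cube, so being wrong along a substantial part of a plan teaches the controller about many cubes at once. The sets $\M_k$ need not shrink to $\theta^*$, and $f$ need not be separated from $G$. Only model errors along the plans enter the analysis, which is why no excitation is required. \hfill$\square$

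\subsection{Optimality of the Rate}

\emph{Theorem 2:} There is $M_0=M_0(q,m,\beta,Q,R,\mathcal X_0)$ such that the following holds for $M\ge M_0$. For every $K\ge1$ and every controller, even one that measures $x$, there are a plant and disturbances satisfying Assumptions A1 and A2, and initial states in $\mathcal X_0$, for which
\[
\mathcal R_K\ge c\big(\Phi(K)+\delta K\big).
\]
If $\beta\ge2$, the same bound holds for the expected regret of every randomized controller.

\emph{Proof:} We build a plant for which the optimal paths from one initial state fill an open set. A small favorable change of the drift anywhere in that set lowers the optimal cost. We then hide such changes where the controller has not been, as in classical oracle lower bounds \cite{NY}. It suffices to prove the bounds $c\Phi(K)$ and $c\delta K$ separately.

Put $Z=BR^{-1}B^\T$ and $\N(\phi)=\nabla\phi\cdot Fx+\frac14|\nabla\phi|_Z^2$. Along any path, the Riccati equation gives
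\begin{equation}\label{lq}
|x|_Q^2+|v|_R^2+\frac{\mathrm d}{\mathrm dt}V^0(x)=|v-\kappa x|_R^2 .
\end{equation}
Let $B_1$ be the first column of $B$. Since $n\ge2$, $F$ is invertible and $\kappa\ne0$, we can choose $x^0$ with the following properties:
\begin{itemize}
\item the curve $\bar x(t)=e^{Ft}x^0$, $t\ge0$, stays in $\mathcal X_0$;
\item $Fx^0$ is not a multiple of $B_1$;
\item the vector $\bar w=\kappa x^*$, where $x^*=\bar x(1)$, is nonzero.
\end{itemize}
The curve $\bar x$ is injective and tends to $0$. All runs will start at points $\bar x(\Delta)$ with small $\Delta\ge0$. For convenience, we start the clock of such a run at $t=\Delta$.

\medskip
\emph{Step 1): For the linear plant, the least extra cost of visiting a point near $x^*$, at a time near $1$, is a smooth function.}

Let $W_t=\int_0^te^{Fs}Ze^{F^\T s}\dd s$, which is positive definite for $t>0$. Among the paths from $\bar x(\Delta)$ that reach $x$ at time $t$, the least value of $\int_\Delta^t|v-\kappa x|_R^2$ is
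\[
\Sigma(\Delta,t,x)=(x-\bar x(t))^\T W_{t-\Delta}^{-1}(x-\bar x(t)).
\]
Put $p=W_{t-\Delta}^{-1}(x-\bar x(t))$. Since $\dot W=FW+WF^\T+Z$, differentiation gives
\begin{equation}\label{Sigma}
\partial_t\Sigma=-2p\cdot Fx-|p|_Z^2=-\N(\Sigma),\qquad
\partial_\Delta\Sigma=\big|e^{F^\T(t-\Delta)}p\big|_Z^2\ge0 .
\end{equation}
At $(0,1,x^*)$ we have $\partial_t\Sigma=0$ and $\partial_t^2\Sigma>0$. We apply the implicit function theorem. There are a compact interval $I_0$ around $1$, a ball $\Omega$ around $x^*$, and $0<\Delta_0<\min I_0$ such that, for $x\in\Omega$ and $0\le\Delta\le\Delta_0$, the function $\Sigma(\Delta,\cdot,x)$ is strictly convex on $I_0$ and has an interior minimizer $t(\Delta,x)$ that is smooth in $(\Delta,x)$.

Let $S_\Delta(x)$ be the minimum value, and put $S=S_0$. Since $\partial_t\Sigma$ vanishes at the minimizer, \eqref{Sigma} yields
\[
\N(S)=0,\qquad 0\le S_\Delta-S\le C\Delta .
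\]
Shrink $\Omega$ so that $|x|$, $Fx^*\cdot Fx$ and $\bar w^\T R\kappa x$ have positive lower bounds on it. The field $Fx+\frac12Z\nabla S$ equals $Fx^*\ne0$ at $x^*$. We may therefore also assume that a neighborhood of $\overline\Omega$ carries smooth coordinates $(s_1,s')\in\R\times\R^{n-1}$ in which this field is $\partial/\partial s_1$.

\medskip
\emph{Step 2): There is a smooth plant $\theta^1$ for which every point near $x^*$ lies on an optimal path from $x^0$.}

We add a drift, downstream of $x^*$, that refunds the extra cost $S$. Fix times $t_-<1<t_0<t_+$ in $I_0$ such that the arc $\Gamma=\bar x([t_-,t_+])$ lies in $\Omega$. Both $S$ and $\nabla S$ vanish on $\Gamma$. The function $\tau(x)=(x-x^*)\cdot Fx^*$ increases strictly along $\Gamma$. Choose levels $\tau(\bar x(t_0))<a_1<a_2<\tau(\bar x(t_+))$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,a_1]$ and $\chi=0$ on $[a_2,\infty)$. On $\Omega$ define
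\[
\phi=\chi(\tau)S,\qquad Y=V^0-\phi,\qquad w^Y=-\tfrac12R^{-1}B^\T\nabla Y .
\]
From $\N(S)=0$ we get
\[
\N(\phi)=-\tfrac14\chi(1-\chi)|\nabla S|_Z^2+\chi'S\Big[\nabla\tau\cdot Fx+\tfrac12\chi\nabla\tau^\T Z\nabla S+\tfrac14\chi'S|\nabla\tau|_Z^2\Big].
\]
On $\Gamma$ the bracket is positive and $B^\T\nabla Y=-2R\kappa x\ne0$. Hence $\Gamma$ has a neighborhood $\Omega_1\subset\Omega$ on which $\N(\phi)\le0$ and $|B^\T\nabla Y|\ge c$.

For small $\rho>0$, let $\zeta$ be a smooth cutoff with values in $[0,1]$, equal to $1$ within distance $\rho$ of $\Gamma$ and to $0$ beyond distance $2\rho$. Define
\[
f^1=\zeta\,\N(\phi)\frac{B^\T\nabla Y}{|B^\T\nabla Y|^2},\qquad \theta^1=(f^1,I).
\]
The function $f^1$ is smooth, has compact support in $\Omega_1\cap\{a_1\le\tau\le a_2\}$, and vanishes on $\Gamma$. It satisfies $|f^1(x)|\le C\rho^2|x|$, with $C$ independent of $\rho$.

The Riccati equation gives $|x|_Q^2+\nabla Y\cdot Ax-\frac14|\nabla Y|_Z^2=-\N(\phi)$. Consider a path in $\Omega_1$ with net input $w=v-f^1(x)$. Completing the square yields
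\begin{equation}\label{calib}
L_{\theta^1}+\frac{\mathrm d}{\mathrm dt}Y(x)=|w-w^Y|_R^2-(1-\zeta)\N(\phi)\ge|w-w^Y|_R^2 .
\end{equation}

For a path from $\bar x(\Delta)$, write $X=J_{\theta^1}[x]-V^0(\bar x(\Delta))$. Suppose $X\le\rho^2$. The bound on $f^1$ gives $J_{\theta^0}[x]\le V^0(\bar x(\Delta))+C\rho^2$. By \eqref{lq}, $\|v-\kappa x\|_{L^2}\le C\rho$. Since $F$ is Hurwitz, $\sup_t|x(t)-\bar x(t)|\le C_3\rho$, where $C_3\ge1$ is independent of $\rho$. We now fix $\rho$ so small that every path this close to $\bar x$ has the following two properties.
\begin{itemize}
\item It lies in $\Omega_1$ during $[t_-,t_+]$, with $\tau<a_1$ during $[t_-,t_0]$ and $\tau>a_2$ at $t_+$.
\item It meets the support of $f^1$ only during $(t_0,t_+)$, and the $\rho$-ball around $x^*$ only during $(t_-,t_0)$.
\end{itemize}
This is possible because $\bar x$ is injective and tends to $0$. Choose $M_0\ge2$ so that $f^1$ satisfies the bounds of Assumption A1 with $M_0-1$ in place of $M$.

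For such a path and $t\in[t_-,t_0]$, apply \eqref{lq} on $[\Delta,t]$ and on $[t_+,\infty)$, and apply \eqref{calib} on $[t,t_+]$. We have $Y=V^0-S$ at $x(t)$ and $Y=V^0$ at $x(t_+)$. Adding the three relations gives
\begin{equation}\label{gap}
X\ge S_\Delta(x(t))-S(x(t))+\int_t^{t_+}|w-w^Y|_R^2\ \ge0 .
\end{equation}
The path $\bar x$ has $X=0$. Hence $V_{\theta^1}(\bar x(\Delta))=V^0(\bar x(\Delta))$, and $X$ is the excess cost on the plant $\theta^1$.

For $\xi$ near $x^*$, define the \emph{route through $\xi$} as follows. It takes the minimizing path of Step 1 from $\bar x(\Delta)$ to $\xi$, arriving at time $t(\Delta,\xi)$. It then uses $w=w^Y(x)$ until $t_+$, and $v=\kappa x$ afterwards. As $\xi\to x^*$, the route and its net input converge to $\bar x$ and $\kappa\bar x$, uniformly in $t$ and $\Delta$. Hence $x^*$ has a neighborhood $\Omega_2$, contained in the $\rho$-ball, such that routes through points of $\Omega_2$ stay within $\rho$ of $\bar x(t)$ and satisfy $\bar w^\T Rw\ge c$ during $[t_-,t_+]$. During that interval $\zeta=1$ on such a route, so the three relations are equalities and
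\begin{equation}\label{route}
X=S_\Delta(\xi)-S(\xi)\le C\Delta .
\end{equation}
For $\Delta=0$, all these routes are optimal.

\medskip
\emph{Step 3): There is a region $O$ that costs at least $c\Delta$ to visit, and in which a favorable drift lowers the optimal cost to first order.}

In the variable $p=W_1^{-1}(x-x^*)$, the equation $\partial_t\Sigma(0,1,x)=0$ reads $2p\cdot F(x^*+W_1p)+|p|_Z^2=0$. Near $p=0$ this is a smooth hypersurface on which $t(0,x)=1$. Its normal at $0$ is $e^FFx^0$, which is not parallel to $e^FB_1$. It therefore contains arbitrarily small $p$ with $p\cdot e^FB_1\ne0$. At the corresponding points $x$, \eqref{Sigma} gives $\partial_\Delta S_\Delta(x)>0$ for $\Delta=0$.

Take a small closed coordinate cube $O\subset\Omega_2$ around such a point. Reduce $\Delta_0$ so that $S_\Delta-S\ge c\Delta$ on $O$. Using \eqref{gap} when $X\le\rho^2$, we find that
\begin{equation}\label{toll}
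\text{every path from $\bar x(\Delta)$ that meets $O$ has }X\ge c\Delta .
\end{equation}
In particular, $\bar x$ avoids $O$. Translate and rescale the coordinates so that $O=[0,1]^n$.

For a function $\psi$ supported in $O$, put $\theta^\psi=(f^1+\psi\bar w,I)$. Passing from $\theta^1$ to $\theta^\psi$ changes the net input of a path from $w$ to $w-\psi\bar w$. If $0\le\psi\le c$, this lowers the running cost of a route by at least $c\psi$. The route through $(0,s')$ crosses $O$ at a fixed speed with $s'$ constant. Therefore \eqref{route} gives
\begin{equation}\label{gain}
V_{\theta^\psi}(\bar x(\Delta))\le V^0(\bar x(\Delta))+C\Delta-c\max_{s'}\int_0^1\psi(s_1,s')\dd s_1 .
\end{equation}

Let $1/h$ be a positive integer, and divide $O$ into \emph{cells} of side $h$. The \emph{core} of a cell is the concentric cube of side $h/2$. A \emph{column} consists of the $1/h$ cells that share the same range of $s'$. Fix a smooth $\psi_0\ge0$ supported in $(-\frac14,\frac14)^n$, with $\psi_0(0)>0$. The \emph{bump} of the cell with center $\bar s$ is $c_1h^\beta\psi_0((s-\bar s)/h)$.

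Choose $c_1$ small, independently of $h$, so that every sum $\psi$ of bumps of distinct cells is admissible in \eqref{gain}, and so that $\psi\bar w$ is bounded by $1$ and satisfies the Lipschitz and H\"older bounds of Assumption A1 with constant $1$. Then $\theta^{\pm\psi}\in\M$. By \eqref{gain}, there are $c_2\in(0,\Delta_0]$ and $c_3>0$ such that
\begin{equation}\label{gain2}
V_{\theta^\psi}(\bar x(c_2h^\beta))\le V^0(\bar x(c_2h^\beta))-c_3h^\beta
\end{equation}
whenever at least half of the cells of some column carry bumps.

\medskip
\emph{Step 4): Say that a path touches a cell if it meets its core, and a column if it touches one of its cells. Let $h\le H\le1$. A path from $\bar x(c_2H^\beta)$ with excess cost $X$ on $\theta^1$ touches at most a fraction}
\begin{equation}\label{fraction}
CXh^{n-1-\beta}(h/H)^{\beta/2}
\end{equation}
\emph{of the cells. If $\beta\ge2$, the same bound holds for the fraction of columns.}

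We may assume that the path meets $O$, so that $X\ge cH^\beta$ by \eqref{toll}. On $O$ we have $|x|\ge c$, and hence $|\dot x|\le CL_{\theta^1}$. The length of the path inside $O$ is thus at most $C(1+X)$. Passing from one core to another takes a length of at least $ch$ inside $O$. So the path touches at most $C(1+X)/h\le CX/(hH^\beta)$ of the $h^{-n}$ cells. This implies \eqref{fraction}.

Now let $\beta\ge2$. If $X>\rho^2$, the same count shows that at most $CX/h$ columns are touched. If $X\le\rho^2$, all visits to $O$ occur during $(t_-,t_0)$. In that interval
\[
\dot x=Fx+\tfrac12Z\nabla S+B(w-w^Y),
\]
so $s'$ changes at a rate of at most $C|w-w^Y|$. Apply \eqref{gap} at the first visit to $O$. By the Cauchy--Schwarz inequality, the variation of $s'$ from then until $t_0$ is at most $C\sqrt X$. Hence at most $1+C\sqrt X/h$ columns are touched. Since $X\ge cH^\beta$ and $h\ge h^{\beta/2}$, both counts are at most $CX(hH)^{-\beta/2}$. There are $h^{1-n}$ columns, which again gives \eqref{fraction}.

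\medskip
\emph{Step 5): The worst-case regret is at least $c\Phi(K)$, with $d=0$.}

Fix a sequence of initial states whose last $K'$ members equal $\bar x(c_2h^\beta)$, and run the controller on $\theta^1$. For a deterministic controller, let $\varpi$ be the fraction of cells touched in these runs. For a randomized controller and $\beta\ge2$, let $\varpi$ be the expected fraction of columns touched, and read regret as expected regret. We claim that
\begin{equation}\label{dich}
\text{if }\varpi\le\tfrac12,\text{ then the regret on some }\theta^\psi\text{ is at least }\tfrac12c_3K'h^\beta .
\end{equation}

In the deterministic case, put bumps on all untouched cells. At least half of the cells of some column then carry bumps. The closed-loop solutions for $\theta^1$ avoid the support of $\psi$, so they are also the solutions for $\theta^\psi$, with the same costs. Each of the last $K'$ runs costs at least $V^0(\bar x(c_2h^\beta))$, and \eqref{gain2} proves the claim. In the randomized case, some column is untouched with probability at least $\frac12$. Put bumps on that column and use the same argument on this event. The regret is nonnegative on its complement.

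Now take $h=1/\lceil K^{1/(n-1)}\rceil$, and start all $K$ runs at $\bar x(c_2h^\beta)$. If $\varpi>\frac12$, then \eqref{fraction} with $H=h$ shows that the regret on $\theta^1$ is at least $ch^{\beta-n+1}$. Otherwise \eqref{dich} applies with $K'=K$. In both cases the regret on some plant is at least $cK^{1-\beta/(n-1)}$. This settles $\beta<n-1$. Regret is nondecreasing in $K$, so the case $K=1$ settles $\beta>n-1$, and also any bounded range of $K$.

Let $\beta=n-1$ and let $K$ be large. Use $\ell$ phases, where phase $j$ consists of $\ell2^{j\beta}$ runs from $\bar x(c_22^{-j\beta})$. We can take $\ell\ge c\log K$ with at most $K$ runs in total. Let $\mathcal R^{(i)}$ be the regret on $\theta^1$ in phase $i$. Let $\varpi_j$ be the value of $\varpi$ for $h=2^{-j}$ and the first $j$ phases. If $\varpi_j\le\frac12$ for some $j$, then \eqref{dich} gives a regret of at least $c_3\ell/2$. Otherwise \eqref{fraction} gives
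\[
\frac\ell2\le\sum_{j=1}^\ell\varpi_j\le C\sum_{j=1}^\ell\sum_{i\le j}2^{-(j-i)\beta/2}\mathcal R^{(i)}\le C\sum_{i=1}^\ell\mathcal R^{(i)}.
\]
Either way, the regret on some plant is at least $c\log K$.

\medskip
\emph{Step 6): The worst-case regret is at least $c\delta K$.}

Let $\psi$ be $\delta/(2M)$ times the bump for $h=1$, and start every run at $x^0$. Pair the plants $\theta^{\pm\psi}$ with the disturbances $d=\mp\psi(x)\bar w$, which satisfy Assumption A2. In both cases $\dot x_q=f^1(x)+u$, so any controller produces the same paths for the two plants. By convexity of $|\cdot|_R^2$, each such path satisfies
\[
J_{\theta^\psi}[x]+J_{\theta^{-\psi}}[x]\ge2J_{\theta^1}[x]\ge2V^0(x^0).
\]
By \eqref{gain}, $V_{\theta^\psi}(x^0)\le V^0(x^0)-c\delta$. Since $\bar x$ avoids $O$, we also have $V_{\theta^{-\psi}}(x^0)\le V^0(x^0)$. The two regrets therefore add up to at least $c\delta K$, and so do their expectations. \hfill$\blacksquare$

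\emph{Remark 4:} For $M\ge M_0$, the two theorems show that the minimax regret of deterministic controllers has order $\Phi(K)+\delta K$. Neither full state measurement nor deterministic probing improves this order. They also separate two kinds of disturbance. Constant loads do not affect the rate. A disturbance that varies by $\delta$ can still be rejected, but it can imitate a change in the drift, and an excess cost of order $\delta$ per run is then unavoidable. \hfill$\square$

\emph{Remark 5:} The results concern information and not computation. As in \cite{Treven}, the planning problem is assumed to be solved, and here without delay. It is far more demanding than the update laws of \cite{Ran}. Measurements are noise-free, as in \cite{Ran}. The observer gain grows polynomially in $k$, and it also grows within a run when $\delta>0$. In contrast to \cite{Ran}, the input gain does not depend on $z$ or $\omega$. \hfill$\square$

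\section{Examples}

Two analytical examples illustrate the results.

\subsection{Example 1}

Consider $\ddot y=-3\dot y+u$ with $Q=I$, $R=1$ and $x^k(0)=(0,1)$ in every run. Suppose the damping is unknown and the nominal model is a double integrator. The ideal control law of \cite{Ran} cancels the damping and applies the nominal optimal policy, which gives $\ddot y=-y-\sqrt3\,\dot y$. Along this motion,
\[
\int_0^\infty(y^2+\dot y^2+\ddot y^2)\dd t=\sqrt3,\qquad
\int_0^\infty\dot y\ddot y\dd t=-\frac12,\qquad
\int_0^\infty\dot y^2\dd t=\frac1{2\sqrt3}.
\]
The applied input is $u=\ddot y+3\dot y$, so each run costs $\frac52\sqrt3-3\approx1.33$. The Riccati equation of the true plant gives $V^*(0,1)=2\sqrt3-3\approx0.46$. Even with perfect estimation and perfect learning of the nominal policy, cancellation therefore has regret $\frac{\sqrt3}2K$. The controller of Theorem 1, with any $\beta>1$, $M\ge3$ and $\delta=0$, has bounded regret without being told that the plant is linear.

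\subsection{Example 2}

Let $\delta=0$ and $M\ge M_0$. The table gives the order of the minimax regret over $\M$ for three common structures. The second includes the kinematic model of \cite[Example 2]{Ran} with a constant load. The third is the structure of a fully actuated mechanism with two degrees of freedom, with nonlinearities subject to Assumption A1.
\begin{center}
\begin{tabular}{lccccc}
\hline
Structure & $n$ & $\beta=1$ & $\beta=2$ & $\beta=3$ & $\beta>3$\\
\hline
$q=2$, $m=1$ & 2 & $\log K$ & $1$ & $1$ & $1$\\
$q=3$, $m=1$ & 3 & $K^{1/2}$ & $\log K$ & $1$ & $1$\\
$q=2$, $m=2$ & 4 & $K^{2/3}$ & $K^{1/3}$ & $\log K$ & $1$\\
\hline
\end{tabular}
\end{center}

\section{Conclusion}

The optimal control of an unknown nonlinear plant in normal form can be learned from output measurements, with exponential regulation in every run and without any excitation condition. The least possible regret of a deterministic controller has order $\sum_{k\le K}k^{-\beta/(n-1)}+\delta K$. Under constant loads it is bounded exactly when $\beta>n-1$. We have not determined whether randomization improves the rate for $1\le\beta<2$. Measurement noise, unknown smoothness and efficient planning also remain open.

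\end{document}
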